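\documentclass[amsmath,amssymb,aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsthm,hyperref}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal detection and parameter estimation of isotropic gravitational-wave backgrounds under frequency-dependent calibration uncertainties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The amplitude and spectrum of a gravitational-wave background must be inferred from imperfectly calibrated data. Current searches account for this with an overall scale factor, and simulations with random errors have found only small effects. In this work, we let the amplitude and phase errors depend arbitrarily on time and frequency inside a given envelope. Within the standard Gaussian model of cross-correlation searches, we derive a detection statistic, an upper limit and a test between spectral shapes that are valid for every such error. We prove that no analysis can guarantee more; for detection, this holds up to an explicit remainder that vanishes for long observations. Amplitude errors of up to $10\%$ per detector cost at most $2\%$ of the signal-to-noise ratio (SNR). The same errors can make the spectral indices $0$ and $2/3$ exactly indistinguishable across a factor of $3.3$ in frequency, and the optimal test gives zero weight to a band of this width. For a sensitivity with a power-law tail, the best guaranteed resolution in the spectral index improves only as $1/\ln({\rm SNR})$. In a model of this kind, errors of $7\%$ can make the usual likelihood comparison converge on the wrong spectrum, while our test keeps its stated error rate.
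\end{abstract}

\maketitle

\section{Introduction}

Ground-based gravitational wave (GW) detectors now observe compact binary mergers routinely. The mergers that are too faint to resolve should add up to a gravitational-wave background (GWB) with spectral index $\alpha=2/3$ \cite{Regimbau}. The early universe may contribute other spectra, such as a nearly flat one with $\alpha=0$ \cite{Caprini}. The LIGO-Virgo-KAGRA (LVK) searches, which now include data through April 2025, have so far produced upper limits \cite{LVK}. Once a GWB is found, its spectral shape will be the main evidence for its origin. Any error in the calibration of the detectors multiplies that shape directly.

Cross-correlation searches usually treat calibration by marginalizing over a frequency-independent factor, as described by Whelan \emph{et al.} \cite{Whelan}. The latest LVK analysis marginalizes over an overall factor, with widths of $6.2\%$ and $13.4\%$ for its two newest observing periods \cite{LVK}. Yousuf, Kandhasamy and Malik \cite{YKM} went further by simulating frequency-dependent errors for the LIGO detectors. They found that random errors $\lesssim10\%$ hardly affect detection, and that errors $\lesssim5\%$ bias the amplitude by $\lesssim2\%$. They also found that offsets in individual calibration parameters bias both the amplitude and $\alpha$, and they warned that this could matter when models are compared. Their conclusions are tied to the response model and the error distributions that were simulated. For transient signals, sufficient accuracy conditions are known to second order in the errors \cite{LOB,Lindblom}, and frequency-dependent error models are marginalized numerically \cite{Farr,Payne}. To our knowledge, the best performance that a GWB analysis can guarantee at a given calibration accuracy has not been determined.

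In this work, we determine it for detection, upper limits and the comparison of two spectra, and we give procedures that attain it. We do not expand in the size of the errors or assume a model for their shape. The quadratic biases of Ref.~\cite{YKM} follow as the special case of errors that average out. Our tools come from robust statistics: least favorable signals for matched filters \cite{Poor,KimBoyd}, tests between convex sets of Gaussian means \cite{Burnashev,GJN}, and lower bounds from mixtures \cite{Ingster}. What is new is the explicit solution of the GWB calibration problem and the limits on spectral measurements that follow from it. All numbers that we derive are evaluations of formulas; we report no simulations.

The paper proceeds as follows. Section~\ref{sec:search} recalls the cross-correlation search, and Sec.~\ref{sec:cal} defines the allowed calibration errors. Section~\ref{sec:method} sets up the statistical problem and relates it to Ref.~\cite{YKM}. Section~\ref{sec:results} contains the results and their proofs, and Sec.~\ref{sec:conc} discusses their scope.

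\section{Modeling and cross-correlation search for isotropic backgrounds}\label{sec:search}

We write the fractional energy density of the GWB as $\Omega_{gw}(f)=\Omega\,\tau(f)$, with amplitude $\Omega\ge0$ and shape $\tau(f)>0$. A power law has $\tau(f)=(f/f_{\rm ref})^\alpha$.

Let the index $k$ label a baseline $(I,J)$, a time segment of duration $T$, and a frequency bin of width $\Delta f$ at $f_k$. From the Fourier transformed strains $d_I$ and $d_J$, the search computes an estimator of $\Omega_{gw}(f_k)$ and its variance \cite{AllenRomano,RomanoCornish},
\begin{equation}\label{eq:Y}
Y_k=\frac{2}{T}\,\frac{\Re[d_I^*d_J]}{\gamma_{IJ}S_0},\qquad
\sigma_k^2=\frac{1}{2T\Delta f}\,\frac{P_IP_J}{\gamma_{IJ}^2S_0^2},\qquad
S_0(f)=\frac{3H_0^2}{10\pi^2f^3}.
\end{equation}
Here $d_I^*d_J$ is averaged over the bin, $\gamma_{IJ}$ is the overlap reduction function, $P_I$ is the power spectral density of $d_I$, and $H_0$ is the Hubble constant. Bins with $\gamma_{IJ}=0$ are omitted.

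We adopt the standard likelihood, in which the $Y_k$ are independent Gaussian variables with known variances \cite{Mandic}. It presumes that the noise is uncorrelated between detectors and that the signal is weak in each bin. The accumulated SNR may be arbitrarily large. Corrections from estimating the $P_I$ are studied in Ref.~\cite{Zhong} and are not included here.

\section{Calibration Model}\label{sec:cal}

\subsection{Errors in the response function}

The strain is reconstructed with a response function $R_{\rm calc}$ that differs from the true one, $R_{\rm true}$ \cite{Sun}. The data of detector $I$, signal and noise alike, are therefore multiplied by $g_I(t;f)=R_{\rm calc}/R_{\rm true}$. For each bin we define
\begin{equation}
g_I^*g_J=\lambda_ke^{i\phi_k},\qquad \mu_k=\lambda_k\cos\phi_k .
\end{equation}
By Eq.~(\ref{eq:Y}), the mean of $Y_k$ is $\mu_k\Omega_{gw}(f_k)$. The $P_I$ are measured from the same miscalibrated data. Hence $\sigma_k$ is still the standard deviation of $Y_k$, and it is $\lambda_k$ times its value under perfect calibration.

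\subsection{Uncertainty envelope}

We call an error \emph{admissible} if, in every bin,
\begin{equation}\label{eq:env}
0<a_k\le\lambda_k\le b_k,\qquad |\phi_k|\le\psi_k<\pi/2 ,
\end{equation}
where $a_k$, $b_k$ and $\psi_k$ are known. With $c_k=\cos\psi_k$ and $\ell_k=a_kc_k$, the factor $\mu_k$ then ranges over $[\ell_k,b_k]$. Envelopes that are only pointwise confidence bands are treated in Sec.~\ref{sec:gauss}.

The envelope is \emph{flat} if it does not depend on $k$, and we then write $r=b/\ell$. If each detector has a fractional amplitude error of at most $\delta$ and a phase error of at most $\chi$, then
\begin{equation}\label{eq:flat}
a=(1-\delta)^2,\qquad b=(1+\delta)^2,\qquad \psi=2\chi,\qquad
r=\Big(\frac{1+\delta}{1-\delta}\Big)^2\frac{1}{\cos2\chi}.
\end{equation}

For two detectors, separate amplitude and phase bounds on $g_I$ and $g_J$ give exactly the class (\ref{eq:env}). In a larger network, baselines share detectors, so only part of this class can occur. Our guarantees therefore hold for any network. Our optimality statements refer to the whole class, and so they apply in particular to any two-detector search.

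\section{Analysis Method}\label{sec:method}

Put $y_k=Y_k/\sigma_k$ and $s_k=\tau(f_k)/\sigma_k$. The model becomes
\begin{equation}\label{eq:model}
y_k=\Omega\,\mu_ks_k+n_k ,
\end{equation}
with independent standard normal $n_k$. The analyst knows the measured $\sigma_k$ and has no separate knowledge of the true noise spectra. We thus hold the $s_k$ fixed and let the error range over the envelope.

Products of sequences are taken bin by bin, and $\|\cdot\|$ is the Euclidean norm. We define the sensitivity weights $p_k=s_k^2/\|s\|^2$ and the average $\av{x}=\sum_kp_kx_k$. The standard normal distribution function is $\Phi$. A fixed number $z>0$ sets the confidence level $\Phi(z)$.

Perfectly calibrated data would give the expected SNR $\rho_0=\Omega\|s\|\av{\lambda^2}^{1/2}$. For positive weights $h_k$, the statistic $Z_h=\sum_kh_ks_ky_k/\|hs\|$ is normal with unit variance and mean $\eta_h\rho_0$, where
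\begin{equation}\label{eq:eta}
\eta_h=\frac{\av{h\mu}}{\sqrt{\av{h^2}\av{\lambda^2}}}
\end{equation}
is its efficiency. The test $Z_h>z$ has false-alarm probability $1-\Phi(z)$, whatever the calibration, and detection probability $\Phi(\eta_h\rho_0-z)$. The standard search has $h_k=1$. Its amplitude estimator satisfies
\begin{equation}\label{eq:bias}
\hat\Omega=\frac{\sum_ks_ky_k}{\|s\|^2},\qquad \E\hat\Omega=\Omega\av{\mu},\qquad \sigma_{\hat\Omega}=\frac1{\|s\|}.
\end{equation}

These formulas account for the simulations of Ref.~\cite{YKM}. Let $p^0_k\propto p_k\lambda_k^2$ be the weights under perfect calibration. For real positive gains,
\begin{equation}
\av{\mu}=\frac{\sum_kp^0_k\lambda_k^{-1}}{\sum_kp^0_k\lambda_k^{-2}},
\end{equation}
and $\sigma_{\hat\Omega}$ is multiplied by $(\sum_kp^0_k\lambda_k^{-2})^{-1/2}$. Suppose that the gains are drawn independently for each detector and bin, from a narrow bounded distribution that is symmetric about one and has variance $v$. With many bins the sums tend to expectation values, and $\E g^{-n}=1+n(n+1)v/2$ to leading order. Thus $\hat\Omega$, $\sigma_{\hat\Omega}$ and the SNR are multiplied by $1-4v$, $1-3v$ and $1-v$, respectively. A Gaussian of width $10\%$ truncated at two standard deviations has $v=0.0077$, which gives reductions of $3.1\%$, $2.3\%$ and $0.8\%$. This agrees with the shift of about $3\%$ in the upper limit reported in Ref.~\cite{YKM}.

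The bias is quadratic in that example because the errors average out. In general, Eq.~(\ref{eq:bias}) shows that $\E\hat\Omega/\Omega$ can lie anywhere in $[\av{\ell},\av{b}]$. For $\delta=5\%$ and $\chi=0$, this interval is $[0.9025,1.1025]$. We therefore judge each procedure by its performance under the worst admissible error.

We use three standard facts.
\begin{enumerate}
\item[(F1)] (Neyman--Pearson lemma.) Let $y$ be normal with unit covariance and mean $\theta_0$ or $\theta_1$. An event of probability at most $1-\Phi(z)$ under $\theta_0$ has probability at most $\Phi(\|\theta_1-\theta_0\|-z)$ under $\theta_1$.
\item[(F2)] (Hoeffding's lemma \cite{BLM}.) If $\E X=0$ and $|X|\le B$, then $\E e^X\le e^{B^2/2}$.
\item[(F3)] (Pinsker's and Jensen's inequalities \cite{BLM}.) For probability densities $P_1,P_2$ and any event $\mathcal A$, we have $|P_1(\mathcal A)-P_2(\mathcal A)|^2\le\frac12\ln\int P_1^2/P_2$.
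\end{enumerate}

\section{Results}\label{sec:results}

\subsection{Optimal detection of an isotropic GWB}

Define $q_k(x)=(a_k+b_k)x-a_kb_k$. On $[a_k,b_k]$ we have $q_k(x)\ge x^2$, with equality at both endpoints. Let
\begin{equation}\label{eq:nu}
\eta_*^2=\min_{a_k\le m_k\le b_k}\frac{\av{c^2m^2}}{\av{q(m)}},
\end{equation}
and from now on let $m$ denote the minimizer. It also minimizes $\av{c^2m^2-\eta_*^2q(m)}$, whose minimum is zero. That problem separates over the bins, so
\begin{equation}\label{eq:m}
m_k=\min\Big\{b_k,\ \max\Big\{a_k,\ \frac{\eta_*^2(a_k+b_k)}{2c_k^2}\Big\}\Big\}.
\end{equation}
The number $\eta_*^2$ is the unique zero of the strictly decreasing function $\nu\mapsto\min_x\av{c^2x^2-\nu q(x)}$, with $x_k\in[a_k,b_k]$. Finding it is a one-dimensional problem.

\begin{result}\label{res:det}
(a) The weights $h_k=c_km_k$ have efficiency $\eta_h\ge\eta_*$ for every admissible error.

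(b) Fix $\Omega>0$ and $0\le\eta\le1$. Suppose that a test based on the $y_k$, linear or not, has false-alarm probability at most $1-\Phi(z)$. Suppose also that its detection probability is at least $\Phi(\eta\rho_0-z)$ for every admissible error. Then
\begin{equation}\label{eq:conv}
\Phi(\eta\bar\rho-z)\le\Phi(\eta_*\bar\rho-z)+\Omega^2\|s\|^2\sqrt Q\,\Big(\frac{e_1^2}{2}+\frac{e_2}{5\bar\rho}\Big),
\end{equation}
where $\bar\rho=\Omega\|s\|\av{q(m)}^{1/2}$, $Q=\sum_kp_k^2$ and $e_j=\max_k(b_k^j-a_k^j)$.
\end{result}

The quantity $1/Q$ is the effective number of bins. At fixed SNR the remainder in Eq.~(\ref{eq:conv}) vanishes as this number grows. In that limit, $\eta_*$ is the largest efficiency that any test can guarantee.

\begin{proof}
(a) Since $m_k$ minimizes $c_k^2x^2-\eta_*^2q_k(x)$ on $[a_k,b_k]$, every admissible $\lambda_k$ satisfies
\[
[\,2c_k^2m_k-\eta_*^2(a_k+b_k)\,](\lambda_k-m_k)\ge0 .
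\]
Also $(a_k+b_k)(\lambda_k-m_k)=q_k(\lambda_k)-q_k(m_k)\ge\lambda_k^2-q_k(m_k)$. Hence
\[
2c_k^2m_k\lambda_k\ge2c_k^2m_k^2-\eta_*^2q_k(m_k)+\eta_*^2\lambda_k^2 .
\]
We average and use $\av{c^2m^2}=\eta_*^2\av{q(m)}$ to get
\[
2\av{c^2m\lambda}\ge\av{c^2m^2}+\eta_*^2\av{\lambda^2}\ge2\eta_*\sqrt{\av{c^2m^2}\av{\lambda^2}} .
\]
Because $\mu_k\ge c_k\lambda_k$, Eq.~(\ref{eq:eta}) gives $\eta_h\ge\eta_*$.

(b) Take $\phi_k=\psi_k$, and draw the $\lambda_k\in\{a_k,b_k\}$ independently with means $m_k$. Every draw is admissible. Moreover $\E\lambda_k^2=q_k(m_k)$, so $\E\rho_0^2=\bar\rho^2$. The data are
\[
y_k=\Omega c_km_ks_k+\xi_k+n_k,\qquad \xi_k=\Omega c_ks_k(\lambda_k-m_k),
\]
where $\E\xi_k=0$ and $|\xi_k|\le\Omega s_ke_1$. Let $P_1$ be the density of $y$, and let $P_2$ be the density with all $\xi_k$ set to zero. Let $\xi'_k$ be an independent copy of $\xi_k$. A Gaussian integral and (F2) give
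\[
\int\frac{P_1^2}{P_2}=\prod_k\E e^{\xi_k\xi_k'}\le\exp\Big(\tfrac12\Omega^4\|s\|^4e_1^4Q\Big).
\]
The mean of $P_2$ has norm $\Omega\|s\|\av{c^2m^2}^{1/2}=\eta_*\bar\rho$. By (F1) and (F3), the detection probability under $P_1$ is therefore at most
\[
\Phi(\eta_*\bar\rho-z)+\tfrac12\Omega^2\|s\|^2e_1^2\sqrt Q .
\]
By assumption it is at least $\E\Phi(\eta\rho_0-z)$, which is at least $\Phi(\eta\bar\rho-z)-\E|\rho_0-\bar\rho|/\sqrt{2\pi}$. Since ${\rm Var}\,\lambda_k^2\le e_2^2/4$,
\[
\E|\rho_0-\bar\rho|\le\frac{\E|\rho_0^2-\bar\rho^2|}{\bar\rho}\le\frac{\Omega^2\|s\|^2e_2\sqrt Q}{2\bar\rho}.
\]
Combining these bounds with $2\sqrt{2\pi}>5$ proves Eq.~(\ref{eq:conv}).
\end{proof}

The remainder is small in practice. One week of 192-s segments with 800 equally weighted frequency bins has $Q\approx4\times10^{-7}$. For $\Omega\|s\|=5$ and $\delta=10\%$, the remainder is then below $0.002$.

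For a flat envelope, substitution in Eqs.~(\ref{eq:nu}) and (\ref{eq:m}) shows that $m_k=2ab/(a+b)$ and
\begin{equation}\label{eq:etaflat}
\eta_*=\frac{2\sqrt{ab}}{a+b}\cos\psi=\frac{1-\delta^2}{1+\delta^2}\cos2\chi .
\end{equation}
The weights are constant, so in this case the standard search is already optimal. Part (a) then reduces to the Kantorovich inequality, and its second-order expansion has the form of Lindblom's bound for transients \cite{Lindblom}. The SNR loss is at most $2.0\%$ for $\delta=10\%$, and at most $3.5\%$ if phase errors of $5^\circ$ per detector are added. Amplitude errors alone may reach $16\%$ before the loss can exceed $5\%$. These figures hold for every spectrum, noise curve and network, however the errors are correlated.

For an uneven envelope, reweighting helps. With phase errors only, for example, the guaranteed efficiency rises from $\av{c}$ for the standard search to $\av{c^2}^{1/2}$.

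\subsection{Optimal parameter estimation of isotropic GWBs}

\subsubsection{Upper limits on the amplitude}

By Eq.~(\ref{eq:bias}), the uncorrected limit $\hat\Omega+z\sigma_{\hat\Omega}$ has coverage $\Phi\big(z-\Omega\|s\|(1-\av{\mu})\big)$. This is too low whenever $\Omega>0$ and $\av{\mu}<1$. We replace it by
\begin{equation}\label{eq:U}
U=\frac{\sum_k\ell_ks_ky_k}{\|\ell s\|^2}+\frac{z}{\|\ell s\|}.
\end{equation}

\begin{result}\label{res:ul}
For every $\Omega\ge0$ and every admissible error, $\Pr(U\ge\Omega)\ge\Phi(z)$. If $U'$ is any other limit with this property, then in the absence of a signal $\Pr(U'<\omega)\le\Pr(U<\omega)$ for all $\omega>0$.
\end{result}

\begin{proof}
The first term of Eq.~(\ref{eq:U}) is normal with standard deviation $1/\|\ell s\|$ and mean $\Omega\av{\ell\mu}/\av{\ell^2}\ge\Omega$. This gives the coverage. The event $U'<\omega$ has probability at most $1-\Phi(z)$ when $\Omega=\omega$ and $\mu=\ell$. By (F1), its probability at $\Omega=0$ is at most $\Phi(\omega\|\ell s\|-z)$. This equals $\Pr(U<\omega)$ at $\Omega=0$.
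\end{proof}

The smallest achievable median limit in noise is thus $z\sigma_{\hat\Omega}/\av{\ell^2}^{1/2}$. It depends on a sensitivity-weighted average of the envelope, so poorly calibrated bins of low sensitivity cost almost nothing.

\subsubsection{Comparison of two spectral shapes}

Consider two shapes $\tau^{(0)}$ and $\tau^{(1)}$, with $s^{(i)}_k=\tau^{(i)}(f_k)/\sigma_k$. The hypothesis $\mathcal H_0$ is that the GWB has shape $\tau^{(0)}$ and any amplitude. The hypothesis $\mathcal H_1$ is that it has shape $\tau^{(1)}$ and amplitude at least $\Omega_1>0$. With $[x]_+=\max(x,0)$, define
\begin{equation}\label{eq:w}
w_k(A)=\big[\Omega_1\ell_ks^{(1)}_k-Ab_ks^{(0)}_k\big]_+-\big[A\ell_ks^{(0)}_k-\Omega_1b_ks^{(1)}_k\big]_+,
\qquad D=\min_{A\ge0}\|w(A)\| .
\end{equation}
At most one of the two brackets is nonzero. The number $|w_k(A)|$ is the gap between the ranges of means that the two models allow in bin $k$, at amplitudes $A$ and $\Omega_1$. Let $A_*$ be a minimizer, and write $w=w(A_*)$.

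\begin{result}\label{res:test}
(a) If $D>0$, reject $\mathcal H_0$ when $X=\sum_kw_ky_k/D$ exceeds $z$. For every admissible error, the rejection probability is at most $1-\Phi(z)$ under $\mathcal H_0$ and at least $\Phi(D-z)$ under $\mathcal H_1$.

(b) For any $D\ge0$, consider a test whose rejection probability is at most $1-\Phi(z)$ throughout $\mathcal H_0$ for all admissible errors. There is an admissible error for which its rejection probability under $\mathcal H_1$, at amplitude $\Omega_1$, is at most $\Phi(D-z)$.
\end{result}

The proof is the closest-pair argument of Refs.~\cite{Burnashev,GJN}, which here reduces to a minimization over one variable.

\begin{proof}
The function $G(A)=\|w(A)\|^2$ is convex and continuously differentiable. It has $G'(0)<0$ and diverges as $A\to\infty$. Hence $A_*>0$ and $G'(A_*)=0$.

Set $(\mu^{(0)}_k,\mu^{(1)}_k)=(b_k,\ell_k)$ where $w_k>0$, and $(\ell_k,b_k)$ where $w_k<0$. Where $w_k=0$ the two ranges overlap, and we choose $\mu^{(0)}_k,\mu^{(1)}_k\in[\ell_k,b_k]$ so that the two means agree. Then
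\begin{equation}\label{eq:pair}
w=\Omega_1\mu^{(1)}s^{(1)}-A_*\mu^{(0)}s^{(0)},\qquad
\sum_kw_k\mu^{(0)}_ks^{(0)}_k=-\tfrac12G'(A_*)=0 .
\end{equation}
It follows that $\Omega_1\sum_kw_k\mu^{(1)}_ks^{(1)}_k=D^2$. Every admissible error satisfies $w_k\mu^{(1)}_k\le w_k\mu_k\le w_k\mu^{(0)}_k$. The mean of $X$ is therefore at most $0$ under $\mathcal H_0$ and at least $D$ under $\mathcal H_1$. Since $X$ is normal with unit variance, (a) follows.

By Eq.~(\ref{eq:pair}), the two hypotheses contain mean vectors that are a distance $D$ apart. Applying (F1) to this pair gives (b).
\end{proof}

Equation~(\ref{eq:w}) is homogeneous in $(\Omega_1,A)$, so the statistic $X$ does not depend on $\Omega_1$. One test is thus optimal at all amplitudes.

\subsubsection{Resolution in the spectral index}

Now take power laws with $\Delta=\alpha_1-\alpha_0>0$ and a flat envelope. Define $f_c$ by $(f_c/f_{\rm ref})^\Delta=A/\Omega_1$, and put $f_\pm=f_c\,r^{\pm1/\Delta}$. Equation~(\ref{eq:w}) becomes
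\begin{equation}\label{eq:dead}
w_k=\Omega_1s^{(1)}_k\times
\begin{cases}
-b\,[(f_-/f_k)^\Delta-1], & f_k<f_-,\\
0, & f_-\le f_k\le f_+,\\
\ell\,[1-(f_+/f_k)^\Delta], & f_k>f_+,
\end{cases}
\qquad \frac{f_+}{f_-}=r^{2/\Delta}.
\end{equation}
The optimal test ignores a whole band and compares the data on its two sides. The noise curve determines only the position of this band. For data between $f_{\min}$ and $f_{\max}$, Eq.~(\ref{eq:dead}) shows that
\begin{equation}\label{eq:wall}
D=0\quad\Longleftrightarrow\quad \Delta\,\ln\frac{f_{\max}}{f_{\min}}\le2\ln r .
\end{equation}
Under this condition no amount of data guarantees a separation, in analogy with the ``SNR walls'' of radio signal detection \cite{Tandra}. According to Ref.~\cite{YKM}, $90\%$ of the LIGO sensitivity to $\alpha=2/3$ lies between 20 and about 45 Hz. In that band, Eq.~(\ref{eq:wall}) holds for $\Delta=2/3$ once $\delta\ge6.8\%$, even without phase errors.

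The errors responsible are simple. For $\psi=0$, we may take $\mu^{(0)}=\sqrt{ab}\,(f/f_c)^{\Delta/2}$ and $\mu^{(1)}=\sqrt{ab}\,(f/f_c)^{-\Delta/2}$ on $[f_-,f_+]$, continued as constants outside. These functions are continuous, monotonic and constant in time. They arise in any network if every detector has the gain $\sqrt{\mu^{(i)}}$. Hence, for equal amplitude tolerances $\delta$ and $\chi=0$, Result~\ref{res:test}(b) holds for any number of detectors.

When $D>0$, it grows as the square root of the observing time, but the coefficient can be very small. To quantify this, consider the model sensitivity in which
\begin{equation}\label{eq:tail}
\text{a fraction $(f_{\min}/f)^\beta$ of $\|s^{(1)}\|^2$ lies above each frequency $f\ge f_{\min}$},
\end{equation}
with $\beta>0$. Sums over bins then become integrals over $x=\ln(f/f_{\min})$ with density $\beta e^{-\beta x}$. Let $\rho=\Omega_1\ell\|s^{(1)}\|$ be the guaranteed expected SNR for detecting the signal.

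\begin{result}\label{res:log}
For a flat envelope and the sensitivity (\ref{eq:tail}),
\begin{equation}\label{eq:Dbounds}
\tfrac12K\,r^{-2\beta/\Delta}\le\frac{D^2}{\rho^2}\le K\,r^{-2\beta/\Delta},\qquad
K=\frac{2\Delta^2}{(\beta+\Delta)(\beta+2\Delta)} .
\end{equation}
For fixed $\beta$ and $r>1$, the index difference at which $D$ reaches any prescribed positive value therefore obeys
\begin{equation}\label{eq:loglaw}
\Delta=\frac{\beta\ln r}{\ln\rho}\,[1+o(1)]\qquad\text{as }\rho\to\infty .
\end{equation}
\end{result}

\begin{proof}
Put $u=\ln(f_-/f_{\min})$ and $W=2\ln r/\Delta$. By Eq.~(\ref{eq:dead}), $D^2/\rho^2$ is the minimum over real $u$ of $I_1+I_2$, where
\[
I_1=r^2\int_0^\infty[e^{\Delta(u-x)}-1]_+^2\,\beta e^{-\beta x}dx,\qquad
I_2=\int_0^\infty[1-e^{-\Delta(x-u-W)}]_+^2\,\beta e^{-\beta x}dx .
\]
For $u\le0$, $I_1$ vanishes and $I_2$ decreases with $u$. We may thus assume $u\ge0$. Direct integration then gives $I_2=Ke^{-\beta W}e^{-t}$, with $t=\beta u$. The choice $u=0$ proves the upper bound.

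For the lower bound, we use $r\ge1$ and $e^y-1\ge y$ to obtain
\[
I_1\ge\Delta^2\int_0^u(u-x)^2\beta e^{-\beta x}dx=\frac{2\Delta^2}{\beta^2}\Big(\frac{t^2}{2}-t+1-e^{-t}\Big).
\]
The last bracket is nonnegative, and $2\Delta^2/\beta^2\ge Ke^{-\beta W}$. Hence
\[
I_1+I_2\ge Ke^{-\beta W}\big(t^2/2-t+1\big)\ge\tfrac12Ke^{-\beta W}.
\]

At fixed $D$, Eq.~(\ref{eq:Dbounds}) gives $2\beta\ln r/\Delta=2\ln\rho+\ln K+O(1)$. Since $K<1$, we have $1/\Delta=O(\ln\rho)$. Then $\ln K=O(\ln\ln\rho)$, and Eq.~(\ref{eq:loglaw}) follows.
\end{proof}

With perfect calibration, the normalized templates have overlap $\sqrt{\beta(\beta+2\Delta)}/(\beta+\Delta)$. This gives $D=\rho\Delta/(\beta+\Delta)$ and the familiar resolution $\Delta\propto1/\rho$. Any flat envelope of nonzero width changes this to $1/\ln\rho$. By Eq.~(\ref{eq:Dbounds}), reaching a given $D$ requires $\rho^2$, which is proportional to the observing time, to be larger by a factor between $F$ and $2F$, where
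\begin{equation}\label{eq:F}
F=\frac{\beta+2\Delta}{2(\beta+\Delta)}\,r^{2\beta/\Delta}.
\end{equation}

Table~\ref{tab} evaluates this factor for $\beta=3$. With $f_{\min}=20$ Hz, that choice puts $90\%$ of the sensitivity below 43 Hz, close to the LIGO value quoted above. The model is only illustrative. For a measured noise curve, Eq.~(\ref{eq:w}) gives the exact answer.

\begin{table}[h]
\caption{Worst-case cost of amplitude errors of at most $\delta$ per detector. The costs are factors in the required squared SNR. The last two columns refer to separating $\alpha=0$ from $\alpha=2/3$. Only the last column depends on the sensitivity model (\ref{eq:tail}), with $\beta=3$, and its bounds are rounded outward.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\delta$ & Cost for detection, $\eta_*^{-2}$ & Ignored band, $f_+/f_-$ & Cost for separation\\
\hline
$2\%$ & 1.002 & 1.27 & 1.2--2.5\\
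$5\%$ & 1.010 & 1.82 & 3.5--7.2\\
$10\%$ & 1.041 & 3.33 & 21--44\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Comparison with an overall calibration factor}

An overall factor does not protect a model comparison, because it is absorbed into the amplitude. Let $\hat s^{(i)}=s^{(i)}/\|s^{(i)}\|$ and $Z_i=\sum_k\hat s^{(i)}_ky_k$. With or without such a factor, the log-likelihood ratio maximized over amplitudes is $([Z_1]_+^2-[Z_0]_+^2)/2$.

Suppose that $\mathcal H_0$ is true with $\Omega>0$. Let $\mu_k=b$ where $\hat s^{(1)}_k>\hat s^{(0)}_k$, and let $\mu_k=\ell$ elsewhere. Then
\begin{equation}
\E(Z_1-Z_0)=\Omega\|s^{(0)}\|\,(bN_+-\ell N_-),\qquad
N_\pm=\sum_k\hat s^{(0)}_k\big[\pm(\hat s^{(1)}_k-\hat s^{(0)}_k)\big]_+ .
\end{equation}
For stationary noise, this mean and the positive means of $Z_0$ and $Z_1$ scale as the square root of the observing time, while the variances stay fixed. If $r>N_-/N_+$, the likelihood therefore favors the wrong model with probability tending to one, and by a growing margin.

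For the sensitivity (\ref{eq:tail}), put $\beta'=\beta+2\Delta$. The normalized templates are $\sqrt\beta\,e^{-\beta x/2}$ and $\sqrt{\beta'}\,e^{-\beta'x/2}$, and they cross where $e^{2\Delta x}=\beta'/\beta$. Integration gives
\begin{equation}
N_+=\frac{\Delta}{\beta+\Delta}\Big(\frac{\beta}{\beta'}\Big)^{\beta'/(2\Delta)},\qquad
N_--N_+=1-\frac{\sqrt{\beta\beta'}}{\beta+\Delta}.
\end{equation}
For $\beta=3$ and $\Delta=2/3$, we find $N_-/N_+=1.303$, which $r$ exceeds for $\delta\ge6.7\%$. A flat background can then be attributed to compact binaries with arbitrarily high apparent confidence. The test of Result~\ref{res:test} keeps its stated error rate for the same errors. Since $D>0$ here, the threshold $z=D/2$ sends both of its error probabilities to zero as data accumulate.

\subsection{Envelopes given as pointwise confidence bands}\label{sec:gauss}

Calibration uncertainties are commonly reported as intervals at each frequency \cite{Sun}. The chance that an error stays inside all of these intervals at once can be small. For Gaussian errors, our procedures remain valid without any correction for the number of bins.

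\begin{result}\label{res:gauss}
Suppose that, given the $\sigma_k$, the $\mu_k$ are jointly Gaussian and independent of the $n_k$. Let them have means $\bar\mu_k$, standard deviations at most $\epsilon_k$, and arbitrary correlations. Put $\ell_k=\bar\mu_k-z\epsilon_k$ and $b_k=\bar\mu_k+z\epsilon_k$, and assume $\ell_k>0$. Averaged over the errors, the limit (\ref{eq:U}) has coverage at least $\Phi(z)$. The test of Result~\ref{res:test} wrongly rejects $\mathcal H_0$ with probability at most $1-\Phi(z)$. If $D\ge2z$, it also misses $\mathcal H_1$ with probability at most $1-\Phi(z)$.
\end{result}

\begin{proof}
Both procedures use a statistic $L=\sum_kv_ky_k$ with $\|v\|=1$. Put
\[
M=\Omega\sum_kv_ks_k\bar\mu_k,\qquad B=\Omega\sum_k|v_k|s_k\epsilon_k ,
\]
where $s$ refers to the true shape. Then $L$ is normal with mean $M$. The standard deviation of a sum is at most the sum of the standard deviations, so that of $L$ is at most $1+B$. Each of the events $L>M+zB+z$ and $L\le M-zB-z$ thus has probability at most $1-\Phi(z)$.

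The numbers $M\pm zB$ are the largest and smallest values of $\Omega\sum_kv_ks_k\mu_k$ over the box $\ell_k\le\mu_k\le b_k$. For the upper limit, $M-zB=\Omega\|\ell s\|$, and $U<\Omega$ means $L<\Omega\|\ell s\|-z$. For the test, the proof of Result~\ref{res:test} gives $M+zB\le0$ under $\mathcal H_0$ and $M-zB\ge D$ under $\mathcal H_1$. Each failure is therefore contained in one of the two events above.
\end{proof}

The same argument shows how wide the overall factor of Ref.~\cite{Whelan} needs to be when the spectral shape is fixed. By Eq.~(\ref{eq:bias}), the factor that multiplies $\Omega$ in the broadband estimate is exactly $\av{\mu}$. Its standard deviation is at most $\av{\epsilon}$, and fully correlated errors attain this bound. A width based on the largest uncertainty in the band can thus be reduced to this weighted mean. This matters when the uncertainty is largest where the sensitivity is low, as for the enlarged uncertainties above 1 kHz noted in Ref.~\cite{LVK}.

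\section{Conclusions}\label{sec:conc}

We have determined what an isotropic GWB search can guarantee when its calibration is known only up to an envelope. Detection is robust. The best guaranteed efficiency is given by Eq.~(\ref{eq:nu}), and $10\%$ amplitude errors cost at most $2\%$ of the SNR. This turns the numerical finding of Ref.~\cite{YKM} into a bound for every admissible error, spectrum and network. The small amplitude bias found there relies on errors that average out. Equation~(\ref{eq:U}) gives an upper limit that needs no such averaging and is the tightest possible in the absence of a signal.

Identifying the spectrum is much more demanding. The optimal comparison of two power laws ignores a band spanning a factor $r^{2/\Delta}$ in frequency. For a sensitivity with a power-law tail, the required observing time grows as $r^{2\beta/\Delta}$. Calibration targets for GWB science should therefore be set by the model comparisons that are planned. Result~\ref{res:test} gives the exact requirement: both error probabilities can be held at or below $1-\Phi(z)$ if and only if $D\ge2z$. All three procedures need only the narrowband estimates that current pipelines produce, together with the envelope.

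These results rest on the Gaussian model of Sec.~\ref{sec:search}, and they concern the worst case. A trusted low-dimensional model of the errors can permit better performance. In particular, Result~\ref{res:det}(b) uses errors that vary from bin to bin, although the limits on the spectral index already arise from continuous errors that are constant in time. For three or more detectors with unequal envelopes, our guarantees hold, but the relations between baselines might allow stronger ones. That case and the extension to anisotropic backgrounds remain open.

\end{document}
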